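\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ut}{\underline{t}}
\newcommand{\ux}{\underline{x}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathfrak{k}}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Interval groups of Weyl groups\\ on arbitrary reduced decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present the interval group of a quasi-Coxeter element of a Weyl group on the reflections of an arbitrary reduced decomposition. The relations are the braid relations of the decomposition diagram and one commutator for each chordless cycle, with exponents read from the order of the factors. This holds in every irreducible class except $F_4(a_1)$, where we show that it fails. Earlier presentations concerned particular decompositions and were obtained with the help of a computer. Our proof needs no new machine computation.

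We also determine the ranks of all the lower central quotients of the pure interval group of a proper quasi-Coxeter element of simply laced type.
\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

An element $w$ of a finite Coxeter group $W$ determines an interval $[1,w]$ in the absolute order, and hence an interval group $G([1,w])$. For a Coxeter element this is the Artin group of $W$, by a theorem of Bessis \cite{Bessis}. More generally, $w$ is a quasi-Coxeter element if the reflections in one of its reduced decompositions generate $W$. It is proper if it is not a Coxeter element.

Baumeister, Neaime and Rees \cite[Theorem A]{BNR} presented the interval groups of the quasi-Coxeter elements of type $D_n$. They choose a decomposition whose diagram is the Carter diagram, and add a twisted cycle commutator for its $4$-cycle. With Holt, they obtained the analogous statement for the Carter diagrams of types $E_6$, $E_7$, $E_8$ by computer \cite{BHNR1}, and further presentations in type $D_n$ \cite{BHNR2}. Artin groups have similar presentations attached to quivers of finite type \cite{GrantMarsh,HHLP}. For the group $W$ itself more is known: every reduced decomposition of a quasi-Coxeter element of a Weyl group gives a presentation of $W$, by work of Cameron--Seidel--Tsaranov \cite{CST} and Wegener \cite{Wegener}. We determine exactly when this lifts to the interval group.

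Let $\ut=(t_1,\dotsc,t_n)$ be a reduced decomposition. Its diagram $\Delta(\ut)$ has vertices $1,\dotsc,n$, and an edge $ij$, labelled by the order of $t_it_j$, whenever $t_i$ and $t_j$ do not commute. A chordless cycle is an induced cycle of length at least $3$. We list its vertices $i_0,i_1,\dotsc,i_k$ consecutively, in such a way that no edge of the cycle has a larger label than $i_ki_0$. In the simply laced case this is no restriction. Put $\epsilon_j=1$ if $i_0,i_j,i_{j+1}$ occur in this cyclic order among $1,\dotsc,n$, and $\epsilon_j=-1$ otherwise. The associated \emph{cycle relator} is
\begin{equation}\label{EqRelator}
[\,x_{i_0},\ g\,x_{i_k}\,g^{-1}\,],\qquad g=x_{i_1}^{\epsilon_1}x_{i_2}^{\epsilon_2}\cdots x_{i_{k-1}}^{\epsilon_{k-1}}.
\end{equation}
Let $G(\ut)$ be the quotient of the Artin group of $\Delta(\ut)$, on generators $x_1,\dotsc,x_n$, by all the cycle relators. We write $\bs t$ for the generator of $G([1,w])$ that lifts a reflection $t$.

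\begin{maintheorem}\label{ThmA}
Let $w$ be a quasi-Coxeter element of a Weyl group. The following are equivalent.
\begin{itemize}
\item[(1)] For every reduced decomposition $\ut$ of $w$, the assignment $x_i\mapsto\bs t_i$ defines an isomorphism
\[G(\ut)\cong G([1,w]).\]
\item[(2)] No irreducible component of $w$ lies in the class $F_4(a_1)$.
\end{itemize}
When these hold, it suffices to impose one cycle relator, chosen arbitrarily, for each chordless cycle.
\end{maintheorem}

For example, take the decomposition $s_2\cdots s_ms_1s_{m+1}\cdots s_n$ used in \cite{BNR}, with its cycle $(s_1,s_m,s_{m+1},s_{m+2})$. Then $\epsilon_1=-1$ and $\epsilon_2=1$, and we recover the main theorem of that paper. When all the $\epsilon_j$ are equal, \eqref{EqRelator} is a cycle commutator as in \cite{GrantMarsh,HHLP}. We do not claim that the relators of different cycles are independent; for Carter diagrams, those of the $4$-cycles suffice \cite{BHNR1}.

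The first half of the proof shows that our presentations are preserved by Hurwitz moves. This follows the pattern of the mutation arguments of \cite{BarotMarsh,GrantMarsh,HHLP} and of Wegener's argument for $W$. The second half replaces the explicit calculations of \cite{BNR,BHNR1} by a proof that the open interval $(1,w)$ is simply connected. Outside types $E_7$ and $E_8$, simple connectivity also follows from the shellability theorem of Cainelli, Paolini and Zaccaria \cite{CPZ}, who treat the exceptional types by computer.

The pure interval group is the kernel $K$ of $G([1,w])\to W$. Its abelianisation was used in \cite{BHNR1} to distinguish interval groups from Artin groups. Our second result describes its whole lower central series $(\gamma_kK)$, up to torsion.

\begin{maintheorem}\label{ThmB}
Let $w$ be a proper quasi-Coxeter element of type $D_n$ or $E_n$. The graded Lie algebra $\bigoplus_k(\gamma_kK/\gamma_{k+1}K)\otimes\C$ is isomorphic to the subalgebra of $\mathfrak{gl}_n(\C[h])$ generated by the matrices $hS$, with $S\in\mathfrak{gl}_n(\C)$ symmetric. Hence $\gamma_kK/\gamma_{k+1}K$ has rank
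\[\binom{n+1}{2}\ \text{ for } k=1,\qquad \binom n2\ \text{ for even } k,\qquad \binom{n+1}{2}-1\ \text{ for odd } k\ge3.\]
\end{maintheorem}

For a Coxeter element these ranks grow exponentially, since the pure Artin group maps onto a free group of rank two.

Section~\ref{SecPrelim} collects known facts and outlines the proof. Sections~\ref{SecHurwitz} and~\ref{SecDivisors} contain its two halves, which are assembled in Section~\ref{SecProof}. There we also see that Theorem~\ref{ThmA} does not extend to type $H_3$. Theorem~\ref{ThmB} is proved in Section~\ref{SecPure}.

\section{Definitions and Preliminaries}\label{SecPrelim}

\subsection{Quasi-Coxeter elements}

Let $W$ be a Weyl group of rank $n$, acting on the Euclidean space $V$ spanned by its roots. Let $T$ be its set of reflections, and $\alpha_t$ a root of $t\in T$. In the simply laced case we normalise $(\alpha,\alpha)=2$, so that two independent roots have inner product $0$ or $\pm1$.

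We write $\ell$ for length over $T$ and $\Red(y)$ for the set of reduced decompositions of $y$, and we put $\Mov(y)=(1-y)V$. An element $x$ divides $y$, written $x\preceq y$, if $\ell(x)+\ell(x^{-1}y)=\ell(y)$. A proper divisor of $w$ is one different from $1$ and $w$. The braid group $\B_n$ acts on the $n$-tuples of elements of any group: the Hurwitz move $\sigma_i$ replaces $(x_i,x_{i+1})$ by $(x_ix_{i+1}x_i^{-1},x_i)$. These moves show that the product of any subsequence of a reduced decomposition of $y$ divides $y$. A decomposition is bipartite if it consists of two consecutive blocks of pairwise commuting reflections.

\begin{proposition}\label{PropKnown}
Let $w$ be a quasi-Coxeter element, and let $x,y\preceq w$.
\begin{itemize}
\item[(1)] \cite[Theorem 1.1, Corollary 6.11]{BGRW} The element $y$ is a quasi-Coxeter element of a parabolic subgroup $P_y$, and the Hurwitz action on $\Red(y)$ is transitive.
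\item[(2)] \cite{Carter,BradyWatt} The roots of a reduced decomposition of $y$ form a basis of $\Mov(y)$. A reflection $t$ divides $y$ if and only if $\alpha_t\in\Mov(y)$, that is, $t\in P_y$. Moreover $x\preceq y$ if and only if $\Mov(x)\subseteq\Mov(y)$.
\item[(3)] \cite{Carter}, \cite[Section 2.3]{BHNR1} The element $w$ has a bipartite reduced decomposition. For irreducible $W$, proper quasi-Coxeter elements occur only in types $D_n$, $E_n$ and $F_4$, and each has a bipartite reduced decomposition whose diagram contains a $4$-cycle. In type $F_4$ they form one class $F_4(a_1)$, characterised by this property. In type $D_n$ the quasi-Coxeter elements are the signed permutations with exactly two cycles, both negative, and they are proper when neither cycle has length one.
\end{itemize}
\end{proposition}

The type of a divisor $y$ is the type of $P_y$. We write $[i_1,\dotsc,i_k]$ for a negative cycle and $(i_1,\dotsc,i_k)$ for a positive one.

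\subsection{Interval groups and realisations}

By Hurwitz transitivity, $G([1,w])$ is presented by the generators $\bs t$, for $t\in T$, and the dual braid relations $\bs r\bs s=\bs s\bs t$, for $r\ne s$ and $rs=st\preceq w$ (see \cite{BNR}). Thus lifting a decomposition commutes with the Hurwitz action, and the lifts of the entries of any $\ut\in\Red(w)$ generate $G([1,w])$.

\begin{theorem}[Bessis \cite{Bessis}]\label{ThmBessis}
A Coxeter element $w$ is the product of a simple system $s_1,\dotsc,s_n$ for which $G([1,w])$ is the Artin group of $W$ with standard generators $\bs s_1,\dotsc,\bs s_n$.
\end{theorem}

\begin{definition}
A \emph{realisation} of $\ut$ is a tuple $\ux=(x_1,\dotsc,x_n)$ in a group that satisfies the defining relations of $G(\ut)$. A braid $\beta$ \emph{preserves the realisations} of $\ut$ if, in every group, $\ux$ realises $\ut$ if and only if $\beta\ux$ realises $\beta\ut$.
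\end{definition}

The isomorphism in Theorem~\ref{ThmA} says that $(\bs t_1,\dotsc,\bs t_n)$ is the universal realisation of $\ut$. This gives the following.

\begin{lemma}\label{LemTransfer}
If $\beta$ preserves the realisations of $\ut$, then the isomorphism in Theorem~\ref{ThmA} holds for $\ut$ if and only if it holds for $\beta\ut$.
\end{lemma}

The \emph{rotation} of $\ux$ is $(x_2,\dotsc,x_n,x_1)$. The rotation of $\ut$ is a decomposition of a conjugate of $w$, and has the same relators as $\ut$, since \eqref{EqRelator} depends only on the cyclic order. The braid $\rho=\sigma_{n-1}\cdots\sigma_1$ sends every tuple to a conjugate of its rotation. Hence $\rho$ preserves realisations. Its power $\rho^n$ conjugates a tuple by the product of its entries.

If $W$ is reducible, then $G(\ut)$ and $G([1,w])$ are both direct products over its components. So Theorem~\ref{ThmA} reduces to the irreducible case.

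\subsection{Strategy of the proof}

The first three steps concern the simply laced types.

\textit{Step 1: The homomorphism $f$.} We attach an element to each induced path of the diagram and rewrite the cycle relators in these terms. They are then seen to hold in the interval group, which gives $f\colon G(\ut)\to G([1,w])$.

\textit{Step 2: Hurwitz invariance.} We show that every braid preserves realisations. This settles the case of a Coxeter element.

\textit{Step 3: Lifting the reflections.} The Hurwitz orbit of $(x_1,\dotsc,x_n)$ contains a lift to $G(\ut)$ of every reflection. To invert $f$ we need this lift to be unique. By induction on $n$, the possible ambiguity is a local system on $(1,w)$, which we show to be trivial.

\textit{Step 4: The remaining types.} We adapt Step 2 to the Coxeter elements of types $B_n$, $F_4$ and $G_2$, and exclude $F_4(a_1)$ by means of a linear representation.

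\section{Cycle relators and the Hurwitz action}\label{SecHurwitz}

In this section $W$ is simply laced, $w$ is a quasi-Coxeter element and $\ut\in\Red(w)$. We orient each edge of $\Delta(\ut)$ from its smaller to its larger vertex.

\subsection{Paths and cycles}

Let $\ux$ satisfy the braid relations of $\Delta(\ut)$. Write ${}^gy=gyg^{-1}$. When $yy'y=y'yy'$, put
\[y*y'=yy'y^{-1}=y'^{-1}yy'.\]
Let $P=(i_1,\dotsc,i_k)$ be an induced path. Put $y_j=x_{i_j}$, and let $\epsilon_j$ be $1$ or $-1$ according as $i_j<i_{j+1}$ or not. Define $x_P={}^gy_k$, where $g=y_1^{\epsilon_1}\cdots y_{k-1}^{\epsilon_{k-1}}$.

\begin{lemma}\label{LemPath}
The element $x_P$ does not depend on the direction in which $P$ is listed. If an edge of $P$ divides it into $P'$ and $P''$, and points from $P'$ to $P''$, then $x_{P'}$ and $x_{P''}$ satisfy the braid relation of length three, and $x_P=x_{P'}*x_{P''}$.
\end{lemma}

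\begin{proof}
Put $L_j=y_1^{\epsilon_1}\cdots y_{j-1}^{\epsilon_{j-1}}$ and $R_j=y_k^{-\epsilon_{k-1}}\cdots y_{j+1}^{-\epsilon_j}$. We have $y_j^{\epsilon}y_{j+1}y_j^{-\epsilon}=y_{j+1}^{-\epsilon}y_jy_{j+1}^{\epsilon}$ for $\epsilon=\pm1$, and $y_j$ commutes with $R_{j+1}$. Descending induction on $j$ gives $x_P={}^{L_jR_j}y_j$. The case $j=1$ is the first assertion. Conjugation by $L_jR_{j+1}$ sends $y_j$, $y_{j+1}$ and $y_j^{\epsilon_j}y_{j+1}y_j^{-\epsilon_j}$ to $x_{(i_1,\dotsc,i_j)}$, $x_{(i_{j+1},\dotsc,i_k)}$ and $x_P$. This gives the second assertion.
\end{proof}

A \emph{cut} of a chordless cycle is a partition $(P,Q)$ of it into two paths such that both connecting edges point from $P$ to $Q$.

\begin{lemma}\label{LemCycle}
Given the braid relations, the cycle relators of a chordless cycle and the relators $[x_P,x_Q]$ of its cuts are all equivalent to one another.
\end{lemma}

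\begin{proof}
A cut amounts to the choice of one clockwise and one anticlockwise edge. To compare cuts, we may therefore assume that they share an edge. The three edges involved divide the cycle into paths $A,B,C$, which we name so that the edges are $A\to B$, $B\to C$ and $A\to C$. The cuts are $(A,B\cup C)$ and $(A\cup B,C)$. Their relators $[x_A,x_Bx_Cx_B^{-1}]$ and $[x_B^{-1}x_Ax_B,x_C]$ are conjugate.

Rotation reverses only the edges at the first vertex. It turns a cut $(\{1\},Q)$ into the cut with the same parts in the opposite order, and leaves $x_Q$ unchanged. So the relation defined by the cuts is invariant under rotation. After rotating $i_0$ to the first place, \eqref{EqRelator} is the relator of the cut with first part $\{i_0\}$.
\end{proof}

For an induced path $P$, let $t_P$ be the reflection obtained by evaluating $x_P$ on $\ut$. It has a root of the form $\sum_{i\in P}\pm\alpha_{t_i}$.

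\begin{lemma}\label{LemF}
The assignment $x_i\mapsto\bs t_i$ defines a surjection $f\colon G(\ut)\to G([1,w])$.
\end{lemma}

\begin{proof}
The braid relations follow from the dual braid relations for $t_it_j\preceq w$, $i<j$. For an induced path $P$, let $v_P$ be the product of the $t_i$, $i\in P$, in increasing order. With $P',P''$ as in Lemma~\ref{LemPath}, we have $v_P=v_{P'}v_{P''}$, since only commuting factors have to be exchanged. By induction on the size of $P$ we get $t_P\preceq t_{P'}t_{P''}\preceq v_P$, and the dual braid relations show that $x_P$ evaluates to the lift of $t_P$.

For a cut $(P,Q)$ we obtain in the same way $t_Pt_Q\preceq v_Pv_Q\preceq w$. The roots of $t_P$ and $t_Q$ are independent and their inner product has the form $\pm1\pm1$, so it is $0$. Hence $t_P$ and $t_Q$ commute, and so do their lifts.
\end{proof}

\subsection{Invariance under Hurwitz moves}

\begin{proposition}\label{PropInvariance}
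In the simply laced case, every braid preserves realisations.
\end{proposition}

\begin{proof}
Let $\ux$ realise $\ut$. By rotation it is enough to treat a move at the first two entries. If $t_1$ and $t_2$ commute, the move does not change the oriented diagram, and Lemma~\ref{LemCycle} applies.

Otherwise put $u=x_1$, $v=x_2$ and $z=u*v$, so that $v*z=u$. The move has order three on both $\ux$ and $\ut$. So it suffices to show that $(v,z,x_3,\dotsc,x_n)$ realises $\sigma_1^{-1}\ut$. We use $u,v,z$ also as names of vertices, and choose roots with $\alpha_z=\alpha_u+\alpha_v$. Each vertex $k\ge3$ is adjacent to none or to exactly two of $u,v,z$.

If $k$ is adjacent to $u$ and $v$, the relator of this triangle is $[z,x_k]$. If not, then $x_k$ commutes with one of $u,v$, and its braid relation with $z=uvu^{-1}=v^{-1}uv$ follows by conjugation. Thus all the new braid relations hold.

We use the following observation about an induced path $Q\subseteq\{3,\dotsc,n\}$.
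\begin{equation}\label{EqParity}
\text{If $Q$ contains an even number of neighbours of $u$, then $[u,x_Q]=1$.}
\end{equation}
Indeed, divide $Q$ into consecutive pieces, each of which is either a single non-neighbour of $u$ or a path forming a chordless cycle with $u$. Then $u$ commutes with the element of each piece, and Lemma~\ref{LemPath} gives \eqref{EqParity}. The same holds for $v$.

Consider a chordless cycle of the new diagram. If it avoids $z$, it belongs to the old diagram. If it consists of $v$, $z$ and a path $Q$, its relator is $[v*z,x_Q]=[u,x_Q]$. Here $Q$ contains no neighbour of $u$ if it is a single vertex, and exactly two otherwise, so \eqref{EqParity} applies.

It remains to treat a cycle consisting of $z$ and a path $Q\subseteq\{3,\dotsc,n\}$. Choose roots $\beta_1,\dotsc,\beta_r$ along $Q$ with $(\beta_j,\beta_{j+1})=-1$ and $(\alpha_z,\beta_1)=1$. Every sum of consecutive $\beta_j$ is a root outside the span of $\alpha_u$ and $\alpha_v$. Put $\delta_j=\beta_1+\dots+\beta_j$. Since $(\alpha_z,\delta_r)\ne2$, we have $(\alpha_z,\beta_r)=-1$ and $(\alpha_z,\delta_r)=0$.

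If $(\alpha_u,\delta_r)=0$, then also $(\alpha_v,\delta_r)=0$. By \eqref{EqParity}, $x_Q$ commutes with $u$ and $v$, and hence with $z$.

Suppose that $(\alpha_u,\delta_r)=\pm1$. For $1\le j<r$ we have $(\alpha_z,\delta_j)=1$ and $(\alpha_z,\delta_r-\delta_j)=-1$, and therefore
\[(\alpha_u,\delta_j)\in\{0,1\},\qquad(\alpha_u,\delta_r-\delta_j)\in\{0,-1\}.\]
These two numbers are determined by their sum $\pm1$, so they do not depend on $j$. It follows that the only neighbour of $u$ in $Q$ is one end of $Q$, and the only neighbour of $v$ is the other end. So $(\{u,v\},Q)$ is a cut of a chordless cycle of the old diagram, and its relator is the required $[z,x_Q]$.
\end{proof}

\section{Divisors of proper quasi-Coxeter elements}\label{SecDivisors}

In this section $w$ is a proper quasi-Coxeter element of type $D_n$ or $E_n$.

\begin{definition}
A \emph{local system} consists of a non-empty set $F(y)$ for each proper divisor $y$ of $w$, and of bijections $F(x)\to F(y)$ for $x\prec y$ that are compatible with composition. A \emph{section} is a family of elements $o_y\in F(y)$ that correspond under these bijections.
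\end{definition}

\begin{theorem}\label{ThmSC}
Every local system has a section. In other words, the open interval $(1,w)$ is simply connected.
\end{theorem}

\subsection{Connected divisors}

A divisor $y\ne1$ is \emph{connected} if $P_y$ is irreducible. Connected divisors of length $2$ and $3$ have types $A_2$ and $A_3$, and those of length $4$ have type $A_4$ or $D_4$.

Two reflections are \emph{compatible} if they divide a common divisor of $w$ of length two. If they are distinct, this divisor divides every $y\preceq w$ that they both divide, by Proposition~\ref{PropKnown}(2). A set of reflections is \emph{linked} if it is non-empty and connected under compatibility. For $y$ of type $A_k$, the reflections dividing $y$ are the chords of a convex $(k+1)$-gon, and two of them are compatible exactly when they do not cross.

If two reduced decompositions differ by one Hurwitz move, the entries of both together are pairwise compatible. By transitivity we obtain, for $1\ne y\preceq w$:
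\begin{equation}\label{EqLinked}
\text{a set of reflections dividing $y$ that meets every element of $\Red(y)$ is linked.}
\end{equation}

\begin{lemma}\label{LemConnected}
\begin{itemize}
\item[(1)] Let $x$ be a connected divisor of length $k\le n-2$. There are at least two connected divisors of length $k+1$ above $x$. Any two are joined by a sequence of such divisors in which consecutive terms divide a common connected divisor of length $k+2$.
\item[(2)] Two distinct compatible reflections divide a common divisor of type $A_3$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $Z$ be the set of reflections dividing $x^{-1}w$ whose roots are not orthogonal to $\Mov(x)$. The divisors in question are the $xr$ with $r\in Z$. Since $W$ is irreducible, $Z$ meets every reduced decomposition of $x^{-1}w$. So $Z$ is linked, which gives the second assertion. If such a decomposition has only one entry $r$ in $Z$, then irreducibility provides another entry $s$ that does not commute with $r$, and $rsr$ is a second element of $Z$.

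(2) If the two reflections do not commute, apply (1) to their common divisor of length two. Otherwise take $\ut\in\Red(w)$ beginning with them, and let $Q$ be the interior of a shortest path from $1$ to $2$ in $\Delta(\ut)$. Then $t_1t_2t_Q$ is a connected divisor.
\end{proof}

\subsection{A large maximal divisor}

If $\theta-w\theta$ is a root, the corresponding reflection $t$ exchanges $\theta$ and $w\theta$. So $tw$ is a divisor of $w$ with moved space $\theta^\perp$. We will apply this to the divisors of $w$ of type $D_4$ as well as to $w$.

\begin{lemma}\label{LemTheta}
There are a vector $\theta$ and a divisor $w'$ with $\Mov(w')=\theta^\perp$ such that $(\alpha,\theta)\in\{0,\pm1\}$ for all roots $\alpha\ne\pm\theta$. For $W$ of type $D_n$, $E_6$, $E_7$, $E_8$, the type of $w'$ is $D_{n-1}$, $D_5$, $E_6$, $E_7$ respectively. The vector $\theta$ is a root only in type $E_8$.
\end{lemma}

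\begin{proof}
In type $D_n$ take $\theta=e_1$, as $w$ has no cycle of length one.

In type $E_n$, let $\Omega$ be an orbit of $27$ minuscule weights, the orbit of $56$ minuscule weights, or the set of $240$ roots, for $n=6,7,8$ respectively. Two distinct vectors of $\Omega$ with positive inner product differ by a root, and the inner product $0$ occurs only for $n=8$. Since $w$ fixes no non-zero vector, it suffices to find $\theta\in\Omega$ with $(\theta,w\theta)>0$.

Expanding the product of a bipartite decomposition gives $\tr w=e-n$, where $e$ is the number of edges of its diagram. Proposition~\ref{PropKnown}(3) provides a connected diagram with a cycle, so $\tr w\ge0$. By Schur's lemma, $\sum_{\theta\in\Omega}(\theta,w\theta)$ is a positive multiple of $\tr w$. So we are done, unless $n=8$ and the quadratic form $(v,wv)$ vanishes on all roots. In that case it vanishes on the roots $e_i\pm e_j$, and hence identically.

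The roots of $\ut\in\Red(w)$ form a basis of the root lattice, which is unimodular in type $E_8$. Take a lattice vector $\lambda$ with $(\lambda,\alpha_{t_1})=1$ and $(\lambda,\alpha_{t_i})=0$ for $i>1$. Then $\lambda-w\lambda=\alpha_{t_1}$. Now $(\lambda,w\lambda)=0$ gives $(\lambda,\lambda)=1$, which is impossible in an even lattice.
\end{proof}

We call a reflection, or its root, \emph{flat} if the root is orthogonal to $\theta$. The flat reflections are those dividing $w'$. A subsystem of type $A_2$ that does not contain $\theta$ contains a flat root, because $\alpha$, $\beta$ and $\alpha+\beta$ cannot all have odd inner product with $\theta$.

\subsection{Construction of a section}

\begin{proof}[Proof of Theorem~\ref{ThmSC}]
Fix an element of $F(w')$. Each flat reflection $r\preceq y$ transports it, through $F(r)$, to an element of $F(y)$. Call a proper divisor $y$ \emph{coherent} if it has a flat reflection and all its flat reflections give the same element $o_y\in F(y)$. This is the case if its flat reflections are linked. A divisor $x$ that has a flat reflection and divides a coherent $y$ is coherent, and then $o_x$ corresponds to $o_y$. We first assume $n\ge5$.

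\smallskip
(a) \textit{A connected divisor $z$ of length $4$ that does not have $\theta$ as a root is coherent.}

We show that its flat reflections are linked. If all its reflections are flat, use \eqref{EqLinked}. Otherwise $\theta$ projects to a minuscule weight of $P_z$.

In type $A_4$ the vertices of the pentagon fall into two classes, and the flat chords are those within a class. The larger class contains a side of the pentagon, and a side crosses no chord.

In type $D_4$, triality lets us choose standard coordinates in which the projection of $\theta$ is $e_1$. If $ze_1\ne-e_1$, the flat reflections are those of a single divisor of $z$, and \eqref{EqLinked} applies. Otherwise we may assume $z=[1][2,3,4]$. The divisors $(2,3,4)$, $(3,4,-2)$ and $(4,-2,-3)$ of $z$ then account for all six flat reflections, and any two of them share a reflection.

\smallskip
(b) \textit{Every divisor $y$ of type $A_3$ is coherent.}

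If $\theta$ is a root of $P_y$, there is exactly one flat reflection. If not, there is at least one. By Lemma~\ref{LemConnected}, $y$ divides two connected divisors of length $4$. Their moved spaces meet in $\Mov(y)$, so (a) applies to one of them.

\smallskip
(c) \textit{For each divisor $x$ of type $A_2$ there is $o_x\in F(x)$ corresponding to $o_y$ for every coherent $y\succ x$ of type $A_3$.}

If $x$ has a flat reflection, then it is coherent, and this is clear. Otherwise $\theta$ is a root of $P_x$ and $n=8$. By (b) and Lemma~\ref{LemConnected}, it suffices to show that every connected $z\succ x$ of length $4$ is coherent. In type $A_4$ the flat chords form a triangle, so they are linked. In type $D_4$ there are three flat reflections, with mutually orthogonal roots. Given two of them, choose standard coordinates in which their roots are $e_1\pm e_2$. At most one cycle of $z$ has length one, so we may assume $ze_4\ne-e_4$. Then $z$ has a divisor with moved space $\langle e_1,e_2,e_3\rangle$. It lies above both reflections and is coherent by (b).

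\smallskip
(d) \textit{For each reflection $r$ there is $o_r\in F(r)$ corresponding to $o_x$ for every $x\succ r$ of type $A_2$.}

This follows from (b), (c) and Lemma~\ref{LemConnected}(1).

\smallskip
(e) \textit{For distinct compatible $r,s$, the elements $o_r$ and $o_s$ have the same image in $F(y)$, for every proper divisor $y$ above both.}

It suffices to check this for one such $y$, since they all lie above the same divisor of length two. Take $y$ coherent of type $A_3$, by Lemma~\ref{LemConnected}(2). Each chord of a square lies in a triangle. So both $o_r$ and $o_s$ correspond to $o_y$, by (c) and (d).

\smallskip
The reflections dividing any proper divisor are linked. By (e), the $o_r$ therefore extend to a section.

\smallskip
Finally let $n=4$. Then $w^2=-1$, so $w$ has no cycle of length one in any system of standard coordinates. By triality, every subsystem of type $A_3$ belongs to a divisor of $w$, and hence so does every subsystem of type $A_2$. A divisor of type $A_3$ can fail to be coherent only if its flat reflections are its two diagonals. These are incompatible, so they are the diagonals of $w'$. Two orthogonal roots of $D_4$ lie in exactly two subsystems of type $A_3$. Thus at most one divisor of type $A_3$ is not coherent.

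Statement (c) holds because $\theta$ is not a root. A root lies in four subsystems of type $A_2$, and their six pairs span six distinct subsystems of type $A_3$. Five of the six suffice to connect the four, so (d) holds. Any two reflections divide at least two divisors of type $A_3$, so (e) holds too. We conclude as before.
\end{proof}

\section{The proof of the main theorem}\label{SecProof}

\subsection{The simply laced types}

The last sentence of Theorem~\ref{ThmA} is Lemma~\ref{LemCycle}. We prove that $f$ is an isomorphism by induction on $n$, and may assume that $W$ is irreducible. For a Coxeter element, combine Theorem~\ref{ThmBessis}, Lemma~\ref{LemTransfer} and Proposition~\ref{PropInvariance}. So let $w$ be proper.

Let $X$ be the Hurwitz orbit of the generating tuple of $G(\ut)$. The homomorphism $G(\ut)\to W$ induces an equivariant surjection $\pi\colon X\to\Red(w)$. By Proposition~\ref{PropInvariance}, each $\ux'\in X$ realises $\pi(\ux')$. We claim that $\pi$ is bijective.

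For a proper divisor $y$ of length $k$, let $R_y\subseteq\Red(w)$ consist of the decompositions whose first $k$ entries have product $y$. It is a single orbit of $\B_k\times\B_{n-k}$. Let $F(y)$ be the set of orbits of this group on $\pi^{-1}(R_y)$.

Each of these orbits maps bijectively onto $R_y$. Indeed, the first $k$ entries of $\ux'\in\pi^{-1}(R_y)$ realise a reduced decomposition of $y$. By induction, they are the image of the lift of that decomposition under a homomorphism $G([1,y])\to G(\ut)$. So they are fixed by every braid in $\B_k$ that fixes the decomposition. The same applies to the last $n-k$ entries.

For $x\prec y$, the set $R_x\cap R_y$ is a single orbit of the corresponding product of three braid groups. Hence an orbit in $F(x)$ and an orbit in $F(y)$ that meet agree over all of $R_x\cap R_y$. So meeting defines a bijection $F(x)\to F(y)$. These bijections are compatible with composition, as we see in the fibre over a decomposition that passes through a given chain. Thus $F$ is a local system, and by Theorem~\ref{ThmSC} it has a section $(O_y)$.

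Let $\ut'\in\Red(w)$ have partial products $y_1,\dotsc,y_{n-1}$. The orbits $O_{y_k}$ all contain the same tuple $\lambda(\ut')$ above $\ut'$. The move $\sigma_i$ preserves $O_{y_k}$ for $k\ne i$, so $\lambda\colon\Red(w)\to X$ is equivariant. Since $X$ is a single orbit, $\lambda$ is the inverse of $\pi$. This proves the claim.

For a reflection $r$, all the tuples in $O_r$ have the same first entry $g(r)$. Any entry of a tuple can be carried unchanged to the first place by Hurwitz moves. Therefore
\[\lambda(t_1',\dotsc,t_n')=(g(t_1'),\dotsc,g(t_n')).\]
Suppose that $r\ne s$ and $rs=st\preceq w$. Applying $\sigma_1^{-1}$ to a decomposition that begins with $r,s$ gives $g(r)g(s)=g(s)g(t)$. So $g$ defines a homomorphism $G([1,w])\to G(\ut)$. It sends $\bs t_i$ to $x_i$, and is therefore the inverse of the surjection $f$.

\subsection{Coxeter elements of types $B_n$, $F_4$ and $G_2$}

By Theorem~\ref{ThmBessis} and Lemma~\ref{LemTransfer}, it suffices to connect all the reduced decompositions of $w$ by braids that preserve realisations. In type $G_2$ this is immediate, as $\sigma_1=\rho$.

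\paragraph{The diagrams.} In type $B_n$ let $w=[1,\dotsc,n]$. Each reduced decomposition contains exactly one sign change. Using $\rho$ we bring it to the first place, and using $\rho^n$ we make it $[1]$. The other entries then form a reduced decomposition of $(1,\dotsc,n)$, so they are the edges of a tree. Thus every diagram is the line graph of a tree, with one pendant edge standing for $[1]$, and its chordless cycles are triangles. Also, besides $\rho$, we need only the moves at pairs of reflections whose product has order $2$ or $3$.

In type $F_4$, killing the reflections of either length gives the quotient $\mathrm{Sym}(3)$. So each reduced decomposition has two long entries and two short ones, and each of these pairs is joined by an edge labelled $3$. All other edges are labelled $4$. If the diagram is a $4$-cycle, it is the cycle $(1,2,3,4)$. Otherwise the decomposition would be bipartite up to rotation, and $w$ would lie in $F_4(a_1)$.

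\paragraph{The relators.} Consider a triangle with an edge $ij$ labelled $3$, where $k,i,j$ are its vertices in the cyclic order of the decomposition. Directly from \eqref{EqRelator}, each of its cycle relators is equivalent to
\begin{equation}\label{EqTriangle}
[x_k,\ x_i*x_j].
\end{equation}
Likewise, suppose that a $4$-cycle in type $F_4$ has edges $ij$ and $kl$ labelled $3$, and that $i,j,k,l$ are in the cyclic order of the decomposition. Then each of its cycle relators is equivalent to
\begin{equation}\label{EqSquare}
[x_i*x_j,\ x_k*x_l].
\end{equation}
This proves the last sentence of Theorem~\ref{ThmA} in these types. It also shows that exchanging two consecutive commuting entries preserves realisations, since all chordless cycles are then triangles.

\paragraph{Moves at an edge labelled $3$.} We use the notation $u,v,z$ of Proposition~\ref{PropInvariance}. Each other vertex is again adjacent to none or to two of them, and the new braid relations follow as before. A triangle $v,z,k$ has the relator $[x_k,u]$, which holds.

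A $4$-cycle through $v$ and $z$ occurs only in type $F_4$. Its relator $[u,x_3*x_4]$ is that of the old triangle $u,3,4$.

Finally consider a triangle $z,k,l$ with $k,l\ge3$. If $k$ and $l$ are adjacent to the same one of $u,v$, conjugate the relator of that old triangle by the other one or its inverse. If not, then $u,v,k,l$ span a chordless $4$-cycle. So the type is $F_4$, and \eqref{EqSquare} is the required relator $[z,x_3*x_4]$. This completes type $B_n$.

\paragraph{Moves at an edge labelled $4$ in type $F_4$.} Let $\ux$ be a realisation in which the edge $12$ is labelled $4$. Its orbit under $\sigma_1$ consists of tuples $(r_i,r_{i+1},x_3,x_4)$, with $i$ modulo $4$ and $r_ir_{i+1}=x_1x_2$. By the theorem in type $B_3$, all four tuples satisfy those of their relations that involve at most one of $x_3,x_4$. If $t_3$ and $t_4$ commute, no chordless cycle contains both $3$ and $4$, and we are done.

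Suppose that they do not commute. Each of $t_3,t_4$ commutes with exactly one of the four reflections of $\langle t_1,t_2\rangle$, and these two reflections have different lengths. So exactly one of the four diagrams is a $4$-cycle, and we renumber so that it is the one with $i=1$. It is the cycle $(1,2,3,4)$. Hence $r_1$ commutes with $x_3$, and $r_2$ with $x_4$, and the cycle relator is
\[[r_2*x_3,\ x_4*r_1].\]
In each of the other three diagrams, the chordless cycles through $3$ and $4$ are one or both of the triangles with relators $[x_3,x_4*r_3]$ and $[x_4,r_4*x_3]$. Conjugating these by $r_2$ and by $r_1^{-1}$ respectively gives the displayed relator and its inverse. So all four tuples are realisations.

\subsection{The class $F_4(a_1)$}

Rotating a bipartite decomposition, we may assume that $w$ has a reduced decomposition $\ut=(a,b,d,c)$ whose diagram is a $4$-cycle, with $ab$ and $cd$ labelled $3$ and with $bc$ and $da$ labelled $4$. We use the same letters for the generators of $G(\ut)$. By \eqref{EqSquare}, all the cycle relators are equivalent to $[a*b,d*c]$, that is, to
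\begin{equation}\label{EqFirst}
[a,\ (bd)\,c\,(bd)^{-1}].
\end{equation}

Suppose that the isomorphism of Theorem~\ref{ThmA} holds for $\ut$. Given the braid relations, the relator
\begin{equation}\label{EqSecond}
[a,\ (bd)^{-1}c\,(bd)]
\end{equation}
is equivalent to $[a^{-1}ba,cdc^{-1}]$, and so to $[ada^{-1},c^{-1}bc]$. In $W$ it coincides with \eqref{EqFirst}, so it holds there. The tuple $(ada^{-1},a,c,c^{-1}bc)$ lies in the Hurwitz orbit of $(a,b,d,c)$. In $G([1,w])$, its first and last entries are therefore the lifts of two commuting reflections whose product divides $w$. So \eqref{EqSecond} holds in $G([1,w])$, and hence in $G(\ut)$.

We contradict this with a representation. Take a basis $v_a,v_b,v_c,v_d$ of $\mathbb{Q}^4$, and let $\phi_a,\phi_b,\phi_c,\phi_d$ be the linear forms given by the rows of
\[M=\begin{pmatrix}2&1&0&-1\\1&2&1&0\\0&3&3&2\\-3&0&1&3\end{pmatrix}.\]
Let the generator $i$ act by $v\mapsto v-\phi_i(v)v_i$, and write $M_{ii}=1+q_i$. Two such maps satisfy the braid relation of length $3$ if $M_{ij}M_{ji}=q_i=q_j$, and that of length $4$ if $M_{ij}M_{ji}=q_i+q_j$. So all the braid relations hold. Next,
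\[(bd)v_c=v_c-v_b-v_d\in\ker\phi_a,\qquad (bd)^{-1}v_a=v_a-v_b+\tfrac32v_d\in\ker\phi_c.\]
Hence \eqref{EqFirst} holds, and we have a representation of $G(\ut)$. But the image of $(bd)^{-1}c(bd)-1$ is spanned by $v_c-v_b-\frac12v_d$, which is not an eigenvector of $a$. So \eqref{EqSecond} fails. This completes the proof of Theorem~\ref{ThmA}. \qed

\begin{remark}\normalfont
Outside the Weyl groups, extra relations can be needed even when the diagram has no cycle. The group $H_3$, as the symmetry group of the great dodecahedron, is generated by reflections $t_1,t_2,t_3$ whose diagram is a path with both labels $5$. In the interval group of $t_1t_2t_3$, the elements $\bs t_1$ and $\bs t_2\bs t_3\bs t_2^{-1}$ satisfy a braid relation. In the Coxeter group of the path, their images generate an infinite dihedral group. Presentations in types $H_3$ and $F_4(a_1)$ on particular generators are given in \cite{BHNR1}. We have no description valid for all decompositions in the cases $F_4(a_1)$, $H_3$ and $H_4$.
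\end{remark}

\section{The pure interval group}\label{SecPure}

We now prove Theorem~\ref{ThmB}. Let $\kk=\bigoplus\kk_k$ be the graded Lie algebra of $K$ over $\C$. It is generated by $\kk_1$, and $W$ acts on it. Let $\tau_r\in\kk_1$ be the class of $\bs r^2$. Let $\mathfrak l$ be the subalgebra of $\mathfrak{gl}_n(\C[h])$ named in the theorem. Its homogeneous components consist of the symmetric matrices in degree $1$, the skew-symmetric matrices in even degrees, and the traceless symmetric matrices in odd degrees $k\ge3$.

\subsection{A map onto $\mathfrak l$}

\begin{lemma}\label{LemTau}
We have $u\tau_r=\tau_{uru^{-1}}$ for all $u\in W$ and $r\in T$, and the $\tau_r$ span $\kk_1$.
\end{lemma}

\begin{proof}
We prove the first assertion for all quasi-Coxeter elements of simply laced type, by induction on $n$. We may assume that $W$ is irreducible. For a Coxeter element, the $\tau_r$ are the classes of the meridians of the reflecting hyperplanes, and the assertion is classical. So let $w$ be proper.

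The lifts of the reflections are all conjugate in $G([1,w])$. It therefore suffices to show, for one $r$, that its centraliser in $W$ fixes $\tau_r$. This centraliser is generated by $r$ and the reflections of the subsystem $\Psi$ orthogonal to $\alpha_r$. By induction, such a reflection fixes $\tau_r$ if it lies with $r$ below a proper divisor. For $n=4$ this always happens, as we saw in the proof of Theorem~\ref{ThmSC}.

Let $n\ge5$, and write $w=w's$ with $w'$ as in Lemma~\ref{LemTheta}. The roots of a reduced decomposition span the root lattice, so $(\alpha_s,\theta)=\pm1$. Choose a flat $r$ that commutes with $s$; there is one in any flat subsystem of type $A_2$. Then $\tau_r$ is fixed by $s$ and by all the flat reflections of $\Psi$. The type of $\Psi$ is $A_1D_{n-2}$, $A_5$, $D_6$ or $E_7$. Its flat part is a parabolic subsystem of corank one, of type $A_1D_{n-3}$, $A_1A_3$, $A_5$ or $D_6$. Together with $\alpha_s$ it spans the root lattice of $\Psi$. In a simply laced system, the reflections of a set of roots spanning the root lattice generate the Weyl group \cite{BW}. This proves the first assertion.

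Adding the relations $x_i^2=1$ to $G(\ut)$ gives $W$, by \cite{CST,Wegener}. By Theorem~\ref{ThmA}, the elements $\bs r^2$ therefore generate $K$ as a normal subgroup of $G([1,w])$. The second assertion follows.
\end{proof}

The next lemma uses a deformation of the reflection representation of Burau type. It is the construction from a Seifert form that is familiar in singularity theory \cite{Givental}.

\begin{lemma}\label{LemBurau}
There is a surjection of graded Lie algebras $\varphi\colon\kk\to\mathfrak l$ with $\varphi(\tau_r)=h(1-r)$.
\end{lemma}

\begin{proof}
Work over $\C[[h]]$, and put $L=1+h(1-w^{-1})^{-1}$ and $X_r=1-(1-r)L$. The fixed line of $rw$ is spanned by $(1-w)^{-1}\alpha_r$. So if $r\ne s$ and $rs\preceq w$, then $((1-w)^{-1}\alpha_r,\alpha_s)=0$. This gives $(1-r)L(1-s)=(1-r)(1-s)$, and hence $X_rX_s=1-(1-rs)L$. Thus $\bs r\mapsto X_r$ respects the dual braid relations.

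Since $X_r\equiv r$ modulo $h$, the group $\gamma_kK$ acts trivially modulo $h^k$. We obtain a graded homomorphism $\varphi\colon\kk\to\mathfrak{gl}_n(\C[h])$. The identity $(1-w)^{-1}+(1-w^{-1})^{-1}=1$ gives $(\alpha_r,L\alpha_r)=2+h$, and so $X_r^2=1+h(1-r)L$. Finally, the matrices $1-r$ span the space of symmetric matrices, so the image of $\varphi$ is $\mathfrak l$.
\end{proof}

\subsection{Degrees one and two}

By Proposition~\ref{PropKnown}(3), $w$ has a divisor $z$ with a bipartite decomposition whose diagram is a $4$-cycle. This is a proper quasi-Coxeter element of type $D_4$. Recall that every subsystem of type $A_3$ in $P_z$ belongs to a divisor $y$. The group $G([1,y])$ is $\B_4$, and the lifts of the reflections are the half-twists along the chords of a square \cite{BKL}.

\begin{lemma}
The map $\varphi$ is injective on $\kk_1$.
\end{lemma}

\begin{proof}
Take $y\prec z$ of type $A_3$, with diagonals $r,s$. They are also the diagonals of a second such divisor $y'$, and the sides of the two squares are eight distinct reflections. By counting linking numbers, the class of $[\bs r,\bs s]$ in $\kk_1$ is an alternating sum of the $\tau_t$ over the sides of either square. This gives a non-trivial linear relation among the twelve $\tau_t$ with $t\preceq z$.

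These twelve reflections form three quadruples with mutually orthogonal roots. The linear relations among the matrices $1-t$ form an irreducible $P_z$-module of dimension two, and say that the sums over the three quadruples agree. Our relation lies in this module, by Lemma~\ref{LemBurau}. So by Lemma~\ref{LemTau} the three sums of the $\tau_t$ agree as well.

In type $D_n$, let $S_{ij}$ be the sum of the two classes attached to the roots $e_i\pm e_j$. We obtain $S_{ij}+S_{kl}=S_{ik}+S_{jl}$ for all distinct indices. So the $S_{ij}$ lie in the span of $S_{12},\dotsc,S_{1n},S_{23}$, and $\dim\kk_1\le n+\binom n2=\dim\mathfrak l_1$.

In type $E_n$, the group $W$ has three orbits on $T\times T$, so $\C^T$ has three irreducible constituents. Its quotient $\mathfrak l_1$ is reducible. Hence the kernel of $\C^T\to\mathfrak l_1$ is irreducible, and is generated by our relation.
\end{proof}

We may thus identify $\kk_1$ with the symmetric square of $V\otimes\C$, with $\tau_r=\alpha_r^2$.

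\begin{lemma}
The map $\varphi$ is injective on $\kk_2$.
\end{lemma}

\begin{proof}
Every pair of reflections is conjugate under $W$ to a pair in $P_z$, and so to a pair below a divisor of type $A_3$. The infinitesimal relations of the pure braid group \cite{Kohno} and Lemma~\ref{LemTau} give, for roots $\alpha,\beta,\gamma$,
\[[\alpha^2,\beta^2]=0\ \text{ if }(\alpha,\beta)=0,\qquad[\alpha^2,\beta^2+\gamma^2]=0\ \text{ if }\alpha\pm\beta\pm\gamma=0.\]

Let $U$ be the span of a subsystem of type $D_m$, with $m\ge4$ and standard basis $(e_i)$. Put $y_i=e_i^2$ and $d_{ij}=2e_ie_j$, and let $i,j,k,l$ denote distinct indices. The first family of relations gives $[y_i+y_j,d_{ij}]=0$ and $[d_{ij},d_{kl}]=0$. The second gives
\[[\,y_i+y_j+\epsilon d_{ij},\ y_i+y_j+2y_k+\eta d_{jk}-\epsilon\eta d_{ik}\,]=0\]
for all signs $\epsilon,\eta$. The coefficients of $1$, $\epsilon$ and $\eta$ yield in turn
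\[[y_i+y_j,y_k]=0,\qquad[d_{ij},y_k]=0,\qquad[d_{ij},d_{ik}]=[y_j,d_{jk}].\]
As $m\ge4$, the first of these forces $[y_i,y_k]=0$. So $[S^2U,S^2U]$ is spanned by the $\binom m2$ elements $[y_j,d_{jk}]$ with $j<k$. Its image under $\varphi$ has dimension $\binom m2$, so $\varphi$ is injective on it. This settles type $D_n$.

In type $E_n$ there is a basis of $V$ consisting of roots $\beta_1,\dotsc,\beta_n$, any four of which have a connected diagram. For $n=7,8$, take the roots $e_0-e_i$ of a subsystem of type $A_n$. For $n=6$, take these five roots in a subsystem $A_5$, and add a root outside $A_5A_1$; it is orthogonal to exactly two of the five. Any four of the $\beta_i$ span a parabolic subsystem of type $A_4$ or $D_4$, and so lie in a subsystem of type $D_5$.

The image of $[\beta_a^2,\beta_a\beta_b]$ is a non-zero multiple of $\beta_a\wedge\beta_b$. The image of $[\beta_i\beta_j,\beta_k\beta_l]$, where the indices need not be distinct, is a combination of the $\beta_a\wedge\beta_b$ with $a,b\in\{i,j,k,l\}$. By the case $D_5$, this bracket is itself a combination of the $[\beta_a^2,\beta_a\beta_b]$ with $a<b$. Hence $\dim\kk_2\le\binom n2$.
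\end{proof}

\subsection{The proof of Theorem~\ref{ThmB}}

It remains to see that $\mathfrak l$ is defined by quadratic relations on $\mathfrak l_1$. For then the last two lemmas give a surjection $\mathfrak l\to\kk$ that is inverse to $\varphi$.

Write $\mathfrak l=\C h\oplus\mathfrak n$, where $\C h$ is central and $\mathfrak n$ is the traceless part. Then $\mathfrak n$ is the part of positive degree in the loop algebra of $\mathfrak{sl}_n$ twisted by $X\mapsto-X^{\mathsf T}$. By \cite[Chapter 8]{Kac}, it is the nilradical of a maximal parabolic subalgebra of a twisted affine Kac--Moody algebra, with Levi factor of type $\mathfrak{so}_n$. The degree in $h$ is the coefficient of the omitted simple root $\alpha_0$. This root restricts to the lowest weight $-2\varepsilon_1$ of the traceless symmetric matrices, so it is a longest simple root.

By the theorem of Garland and Lepowsky \cite{GL}, $H_2(\mathfrak n)$ is a sum of irreducible modules for the Levi factor. There is one for each simple root $\alpha_j$ adjacent to $\alpha_0$, and it has extreme weight $\alpha_0+s_0(\alpha_j)=2\alpha_0+\alpha_j$. Thus $H_2(\mathfrak n)$ is concentrated in degree two. So $\mathfrak n$, and with it $\mathfrak l$, has a quadratic presentation. \qed

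\end{document}
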